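\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pf}{\mathrm{Pfaff}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\wt}{\widetilde}
\newcommand{\Kh}{Khovanski{\u\i}}

\title{A Short Proof of the Partitioning Theorems for Semi-Pfaffian Sets}
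\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotz, Natarajan and Vorobjov extended polynomial partitioning to a finite set $\Gamma$ of $k$-dimensional semi-Pfaffian sets of order $r$ in $\R^n$. Each cell of a suitable polynomial of degree at most $D$ meets $O(|\Gamma|/D^{n-k-r})$ of the sets, and each cell of a suitable Pfaffian function meets $O(|\Gamma|/D^{n-k})$ of them. We show that both theorems follow directly from Guth's theorem for varieties. The reason is that such a set lies in a semi-algebraic set of dimension at most $k+r$ and bounded complexity, which we prove using the Hilbert basis theorem and the implicit function theorem. No stratification or counting of components of Pfaffian sets is needed when $k>0$. In that case the argument also removes the hypothesis that the Pfaffian chain be algebraically independent. For $k=0$ we show that this hypothesis must be read as independence over the coordinate functions, and we give the optimal bound for every chain.
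\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many arguments in incidence geometry begin by cutting $\R^n$ along the zero set $Z(P)$ of a polynomial, in such a way that no remaining piece meets many of the objects being studied. Guth and Katz \cite{GK15} found such polynomials for finite sets of points. Guth \cite{Gut15} replaced the points by varieties, and Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c and Ziegler \cite{BBZ17} treated several families at once.

We call the connected components of the complement of $Z(P)$, within the domain of $P$, the \emph{cells} of $P$. A semi-algebraic set has \emph{complexity at most $b$} if it is a Boolean combination of sign conditions on at most $b$ polynomials of degree at most $b$.

\begin{theorem}[Polynomial partitioning {\cite[Theorem 0.3]{Gut15}, \cite[Theorem 1.3]{BBZ17}}]\label{thm:guth}
For $1\le i\le p$, let $\Sigma_i$ be a finite family, with repetitions allowed, of semi-algebraic subsets of $\R^N$ of dimension at most $k_i$ and complexity at most $b_i$. For every $D\ge1$ there is a non-zero polynomial $P$ of degree at most $D$ such that, for every $i$, each cell of $P$ meets at most $C(N,b_i)\,p\,|\Sigma_i|/D^{N-k_i}$ members of $\Sigma_i$.
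\end{theorem}

The cited papers state this for sets of varieties. The form above is a standard variant with the same proof, which we recall in Appendix \ref{app}.

Lotz, Natarajan and Vorobjov \cite{LNV24} extended Theorem \ref{thm:guth} to semi-Pfaffian sets. Their proof rebuilds Guth's argument in the new setting. They start from the stratification theorem of Gabrielov and Vorobjov \cite{GV95,GV04} and refine the strata into graphs of smooth maps. They then count critical points on these graphs, using a version of \Kh's theorem that allows degenerate solutions. This bounds the number of components of $\cX\setminus Z(P)$ for a semi-Pfaffian set $\cX$ \cite[Theorem 1.6]{LNV24}. Finally, they repeat the topological argument of \cite{BBZ17} with that bound as input. We know of no other proof. The purpose of this article is to show that these steps can be bypassed.

\subsection{Results: Partitioning Theorems}

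\begin{notation}[Pfaffian functions and sets]\label{not:t}
Let $\vec q=(q_1,\dots,q_r)$ be a Pfaffian chain on $\cU\subseteq\R^n$. We write $\Pf_n(D,\vec q)$ for the space of functions $F(x,\vec q(x))$, where $F$ is a polynomial of degree at most $D$. A semi-Pfaffian set has \emph{format} $(m,\alpha,\beta,r)$ if it is defined by at most $m$ functions from $\Pf_n(\beta,\vec q)$, for some chain $\vec q$ of order $r$ and chain-degree $\alpha$. Section \ref{sec:defs} has the full definitions.

The \emph{transcendence degree} $t=t(\vec q)$ is the largest size of a set $J\subseteq\{1,\dots,r\}$ such that the functions $x_1,\dots,x_n$ and $q_j$ $(j\in J)$ satisfy no non-trivial polynomial relation on $\cU$.
\end{notation}

\begin{theorem}[Polynomial and Pfaffian partitioning, cf.\ {\cite[Theorem 1.4]{LNV24}}]\label{thm:main}
There is a constant $C=C(n,m,\alpha,\beta,r)$ with the following property. Let $\Gamma$ be a finite set of semi-Pfaffian sets in $\R^n$ of dimension at most $k$ and format $(m,\alpha,\beta,r)$, and let $D\ge1$.
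\begin{enumerate}[label=(\Roman*)]
\item There is a non-zero polynomial $P$ of degree at most $D$ such that the number of members of $\Gamma$ meeting any one cell of $P$ is at most
\[
C\,\frac{|\Gamma|}{D^{n-k-r}}\quad\text{if }k>0,\qquad\qquad C\,\frac{|\Gamma|}{D^{n}}\quad\text{if }k=0.
\]
\item Suppose that one chain $\vec q$, of transcendence degree $t$, serves for all members of $\Gamma$. Then there is a function $P'\in\Pf_n(D,\vec q)$, not identically zero, such that the number of members of $\Gamma$ meeting any one cell of $P'$ is at most
\[
C\,\frac{|\Gamma|}{D^{n-k}}\quad\text{if }k>0,\qquad\qquad C\,\frac{|\Gamma|}{D^{n+t}}\quad\text{if }k=0.
\]
\end{enumerate}
\end{theorem}

We prove the version for several families, as in \cite[Theorems 3.2 and 3.3]{LNV24}, since it takes no more work; see Theorem \ref{thm:several}.

\begin{remark}[On algebraic independence]\label{rem:indep}
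In \cite{LNV24}, Part (II) is stated for algebraically independent chains, with exponent $n+r$ when $k=0$. For $k>0$, Theorem \ref{thm:main} needs no such hypothesis. For $k=0$ it gives the exponent $n+r$ when $q_1,\dots,q_r$ are algebraically independent over $\R(x_1,\dots,x_n)$, that is, when $t=r$. This is also the property that the proof in \cite{LNV24} uses to conclude that $P'\ne0$.

However, \cite[Definition 2.6]{LNV24} asks only for independence over $\R$, and with that reading the case $k=0$ of Part (II) is false. The chain $\vec q=(x)$ on $\R$ satisfies the definition, with $n=r=1$. A non-zero element of $\Pf_1(D,\vec q)$ has at most $D$ zeros. So if $\Gamma$ consists of at least $2D$ points, some cell contains at least $|\Gamma|/(4D)$ of them, which is not $O(|\Gamma|/D^2)$. Proposition \ref{prop:sharp} shows that the exponent $n+r$ fails for every chain with $t<r$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.4]{LNV24} in every case in which that statement holds.
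\end{remark}

\subsection{The idea of the proof, and earlier work}

Suppose that $\cX$ is cut out by $n-k$ equations $H_i(x,\vec q(x))=0$ with linearly independent differentials. Replace the functions $q_j(x)$ by free variables $y_j$. The polynomial equations $H_i(x,y)=0$ still have independent differentials along the lift of $\cX$ to the graph of $\vec q$. Hence this lift lies in a semi-algebraic manifold of dimension $k+r$ in $\R^{n+r}$, which we call an \emph{envelope} of $\cX$. Theorem \ref{thm:guth} applied to the envelopes gives the exponent $(n+r)-(k+r)=n-k$ of Part (II). Applied to their projections to $\R^n$, it gives the exponent $n-k-r$ of Part (I).

It remains to cover an arbitrary semi-Pfaffian set by boundedly many sets of this regular kind, which we do in Lemma \ref{lem:regular}. That lemma is a weak form, without explicit bounds, of the stratification theorem of \cite{GV95}, and the use of iterated Jacobians comes from there. We prove it from scratch, using Noetherianity in place of a multiplicity estimate. Wilkie \cite{Wil96} uses Noetherianity in a similar way to produce regular zeros. Bounding orders of vanishing through ideals of iterated derivatives is also a known device; see Novikov and Yakovenko \cite{NY99}. Lifting to the graph of the chain goes back to \Kh{} \cite{Kho91}, and it is how \cite{LNV24} deduce Part (II) from Part (I).

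To our knowledge, the new ingredients are the reduction to Theorem \ref{thm:guth} by means of envelopes, and a small translation of the graph which makes $P'$ non-zero for every chain. Section \ref{sec:sharp}, which is not needed for the proof, shows that passing to envelopes loses nothing in the exponent of Part (I).

\section{Preliminaries}

\begin{notation}[General notation]
We write $[n]=\{1,\dots,n\}$ and $\R[X,Y]=\R[X_1,\dots,X_n,Y_1,\dots,Y_r]$. A point is a \emph{regular zero} of a tuple of smooth functions if they all vanish there and their differentials there are linearly independent. Every point is a regular zero of the empty tuple. A quantity attached to a semi-Pfaffian set is \emph{bounded} if it is at most a constant depending only on $n$ and the format.
\end{notation}

\subsection{Basic Definitions}\label{sec:defs}

\begin{definition}[Pfaffian chains]
Let $\cU\subseteq\R^n$ be open. Smooth functions $\vec q=(q_1,\dots,q_r)$ on $\cU$ form a \emph{Pfaffian chain} of \emph{order} $r$ and \emph{chain-degree} $\alpha$ if
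\begin{equation}\label{eq:chain}
\frac{\partial q_j}{\partial x_i}(x)=P_{i,j}(x,q_1(x),\dots,q_j(x))\qquad(i\in[n],\ j\in[r])
\end{equation}
for some polynomials $P_{i,j}$ of degree at most $\alpha$. Each $F\in\R[X,Y]$ gives a \emph{Pfaffian function}
\[
\wt F(x):=F(x,\vec q(x)).
\]
\end{definition}

Pfaffian functions are real analytic. Indeed, by \eqref{eq:chain}, the map $\tau\mapsto\vec q(a+\tau u)$ solves a polynomial ordinary differential equation with parameter $u$, so its value at $\tau=1$ is analytic in $u$ near $0$.

\begin{definition}[Semi-Pfaffian sets]
A set $\cX\subseteq\cU$ is \emph{semi-Pfaffian}, \emph{defined by} $\wt F_1,\dots,\wt F_m$, if membership of a point of $\cU$ in $\cX$ depends only on the signs ($+$, $-$ or $0$) of these functions at that point. Its \emph{dimension} is the largest dimension of a smooth submanifold of $\R^n$ contained in it.
\end{definition}

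As in \cite{LNV24}, the functions defining one set share a chain. In Part (I) of Theorem \ref{thm:main}, different sets may have different chains. A chain of order less than $r$ can be padded with zero functions.

\begin{remark}[The domain]
Following \cite[Remark 2.4]{LNV24}, we take $\cU$ to be a simple domain: $\R^n$, an open cube, the positive orthant or an open ball. The proof of Theorem \ref{thm:main} uses this only through Theorem \ref{thm:kh} below, and only when $k=0$. So it works on any domain for which that theorem is available, and for $k>0$ on any open set.
\end{remark}

\subsection{Results from Pfaffian and real algebraic geometry}

Besides Theorem \ref{thm:guth}, we use two classical results.

\begin{theorem}[Tarski--Seidenberg; see \cite{BPR06}]\label{thm:ts}
Let $S\subseteq\R^N$ be semi-algebraic, of complexity at most $b$. Every coordinate projection of $S$ is semi-algebraic, of dimension at most $\dim S$ and of complexity at most a constant $C(N,b)$.
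\end{theorem}

\begin{theorem}[\Kh{} {\cite[\S3.12]{Kho91}}]\label{thm:kh}
Let $\vec q$ be a Pfaffian chain on $\cU$ of order $r$ and chain-degree $\alpha$. The number of regular zeros of an $n$-tuple of functions from $\Pf_n(d,\vec q)$ is at most a constant $C(n,\alpha,d,r)$.
\end{theorem}

A self-contained proof for $\cU=\R^n$ is given in \cite{LN26}. The other simple domains reduce to this case through the Pfaffian changes of variables $x_i=1/(1+e^{-u_i})$, $x_i=e^{u_i}$ and $x=u/\sqrt{1+|u|^2}$.

\subsection{An Auxiliary Tool}

A \emph{word of length $\ell\ge0$} in vector fields $\xi_1,\dots,\xi_s$ is a composition $w=\xi_{i_1}\cdots\xi_{i_\ell}$, viewed as a differential operator.

\begin{lemma}[Uniform order of vanishing]\label{lem:noether}
For all $N,s,d$ there is an integer $\nu_0$ with the following property. Let $F$ be a polynomial and $\xi_1,\dots,\xi_s$ polynomial vector fields on $\R^N$, all of degree at most $d$, and let $z\in\R^N$. If $(wF)(z)\ne0$ for some word $w$, then this holds for some word of length at most $\nu_0$.
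\end{lemma}

\begin{proof}
Regard the coefficients of $F$ and of the $\xi_i$ as a finite list $c$ of indeterminates. Then every $wF$ is an element of $\R[c,Z_1,\dots,Z_N]$. By the Hilbert basis theorem, the ideal generated by all the $wF$ is generated by those with $w$ of length at most some $\nu_0=\nu_0(N,s,d)$. Substituting real numbers for $c$ commutes with differentiation in $Z$. So if these generators vanish for given coefficients at a given point $z$, then every $wF$ does.
\end{proof}

\section{Polynomial and Pfaffian Partitioning via Envelopes}

\subsection{Semi-algebraic envelopes of semi-Pfaffian sets}

Throughout this subsection, $\cX\subseteq\cU$ is a semi-Pfaffian set of dimension at most $k\le n$ and format $(m,\alpha,\beta,r)$. It is defined by $\wt F_1,\dots,\wt F_m$ with respect to the chain $\vec q$.

\begin{lemma}[Covering by regular zeros]\label{lem:regular}
There is a set $\cH\subseteq\R[X,Y]$, consisting of boundedly many polynomials of bounded degree, such that every $a\in\cX$ is a regular zero of $(\wt H_1,\dots,\wt H_{n-k})$ for some $H_1,\dots,H_{n-k}\in\cH$.
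\end{lemma}

\begin{proof}
For $G_1,\dots,G_n\in\R[X,Y]$ define the polynomial
\[
\Jac(G_1,\dots,G_n):=\det\Bigl(\frac{\partial G_l}{\partial X_i}+\sum_{j=1}^rP_{i,j}\frac{\partial G_l}{\partial Y_j}\Bigr)_{l,i\in[n]}.
\]
By \eqref{eq:chain}, its Pfaffian function is the Jacobian determinant of $(\wt G_1,\dots,\wt G_n)$. Put
\[
\cH_0:=\{X_1,\dots,X_n,F_1,\dots,F_m\},\qquad
\cH_{e+1}:=\cH_e\cup\{\Jac(G_1,\dots,G_n):G_1,\dots,G_n\in\cH_e\}.
\]
For bounded $e$, the set $\cH_e$ consists of boundedly many polynomials of bounded degree. So it suffices to prove the following for $j=0,\dots,n-k$: there is a bounded $e_j$ such that every $a\in\cX$ is a regular zero of $(\wt H_1,\dots,\wt H_j)$ for some $H_1,\dots,H_j\in\cH_{e_j}$. We use induction on $j$, starting with $e_0=0$.

Let $j<n-k$, let $a\in\cX$, and take $H_1,\dots,H_j$ from the induction hypothesis. Choose $H_{j+1},\dots,H_n$ among $X_1,\dots,X_n$ so that the functions $u_i:=\wt H_i$, $i\in[n]$, are analytic coordinates near $a$. Their Jacobian determinant $\Delta$ satisfies $\Delta(a)\neq0$. Near $a$, the set $M=\{u_1=\dots=u_j=0\}$ is a manifold of dimension $n-j>k$, with coordinates $u_{j+1},\dots,u_n$.

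Suppose that every $\wt F_l$ that vanishes at $a$ vanishes on a neighbourhood of $a$ in $M$. Then all of $\wt F_1,\dots,\wt F_m$ have constant sign on some such neighbourhood. That neighbourhood lies in $\cX$, contradicting $\dim\cX\le k$. Hence, by analyticity, there is $F\in\{F_1,\dots,F_m\}$ such that $\wt F|_M$ vanishes at $a$ to a finite order $\nu\ge1$.

For $j<i\le n$, the map
\[
\xi_iG:=\Jac(H_1,\dots,H_{i-1},G,H_{i+1},\dots,H_n)
\]
is a polynomial vector field on $\R^{n+r}$ of bounded degree. It sends $\cH_e$ into $\cH_{e+1}$ for $e\ge e_j$, and the chain rule gives
\begin{equation}\label{eq:xi}
\wt{\xi_iG}=\Delta\cdot\frac{\partial\wt G}{\partial u_i}\qquad\text{near }a.
\end{equation}
All derivatives of $\wt F$ of order less than $\nu$ in $u_{j+1},\dots,u_n$ vanish at $a$. So by \eqref{eq:xi} and the Leibniz rule,
\[
(\xi_{i_1}\cdots\xi_{i_\ell}F)(a,\vec q(a))=\Delta(a)^\ell\,\frac{\partial^\ell\wt F}{\partial u_{i_1}\cdots\partial u_{i_\ell}}(a)\qquad\text{for }\ell\le\nu.
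\]
Therefore a shortest word $w$ with $(wF)(a,\vec q(a))\ne0$ has length exactly $\nu$. By Lemma \ref{lem:noether}, $\nu\le\nu_0$ for a bounded $\nu_0$ that does not depend on $a$.

Write $w=\xi_iw'$, and put $G:=w'F$ and $e_{j+1}:=e_j+\nu_0$. Then $G\in\cH_{e_{j+1}}$. We have $\wt G(a)=0$ because $w'$ is shorter than $w$, and $\partial\wt G/\partial u_i(a)\ne0$ by \eqref{eq:xi}. Since $i>j$, the point $a$ is a regular zero of $(\wt H_1,\dots,\wt H_j,\wt G)$.
\end{proof}

\begin{corollary}[Envelopes]\label{cor:envelope}
There is a semi-algebraic set $V_\cX\subseteq\R^{n+r}$, of dimension at most $k+r$ and bounded complexity, such that for every $a\in\cX$:
\begin{enumerate}[label=(\alph*)]
\item $(a,\vec q(a))\in V_\cX$;
\item given a neighbourhood $K\subseteq\cU$ of $a$, for every sufficiently small $v\in\R^r$ there is $x\in K$ with $(x,\vec q(x)+v)\in V_\cX$.
\end{enumerate}
Moreover, if $k=0$, then $\cX$ consists of boundedly many points.
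\end{corollary}

\begin{proof}
For $H=(H_1,\dots,H_{n-k})\in\cH^{n-k}$, the regular zeros of $H$ in $\R^{n+r}$ form a semi-algebraic set of bounded complexity, which is empty or a manifold of dimension $k+r$. Let $V_\cX$ be the union of these boundedly many sets.

Given $a\in\cX$, choose $H$ as in Lemma \ref{lem:regular}, and put $\Psi(x,v):=H(x,\vec q(x)+v)$. Then $\Psi(a,0)=0$, and $\partial\Psi/\partial x$ has rank $n-k$ at $(a,0)$. By the chain rule, the differential of $H$ has rank $n-k$ at $(a,\vec q(a))$, which proves (a). It has the same rank nearby, so all nearby zeros of $H$ lie in $V_\cX$. The implicit function theorem for $\Psi=0$ now gives (b).

If $k=0$, apply Theorem \ref{thm:kh} to each of the boundedly many tuples in $\cH^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:main} is the case $p=1$ of the following statement.

\begin{theorem}[Partitioning several collections of semi-Pfaffian sets]\label{thm:several}
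For $i\in[p]$, let $\Gamma_i$ be a finite set of semi-Pfaffian sets in $\R^n$ of dimension at most $k_i\le n$ and format $(m_i,\alpha_i,\beta_i,r_i)$. There are constants $C_i=C(n,m_i,\alpha_i,\beta_i,r_i)$ such that the following holds for every $D\ge1$.
\begin{enumerate}[label=(\Roman*)]
\item There is a non-zero polynomial $P$ of degree at most $D$ such that, for every $i$, each cell of $P$ meets at most $C_i\,p\,|\Gamma_i|/D^{\rho_i}$ members of $\Gamma_i$. Here $\rho_i=n-k_i-r_i$ if $k_i>0$, and $\rho_i=n$ if $k_i=0$.
\item Suppose that all the sets are defined with respect to one chain $\vec q$, of order $r$ and transcendence degree $t$. Then there is a non-zero $P'\in\Pf_n(D,\vec q)$ such that, for every $i$, each cell of $P'$ meets at most $C_i\,p\,|\Gamma_i|/D^{\rho_i'}$ members of $\Gamma_i$. Here $\rho_i'=n-k_i$ if $k_i>0$, and $\rho_i'=n+t$ if $k_i=0$.
\end{enumerate}
\end{theorem}

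\begin{proof}[Proof of Part (I)]
For $\cX\in\Gamma_i$, let $S_\cX$ be the projection of $V_\cX$ to $\R^n$ if $k_i>0$, and let $S_\cX=\cX$ if $k_i=0$. By Corollary \ref{cor:envelope} and Theorem \ref{thm:ts}, the set $S_\cX$ contains $\cX$ and is semi-algebraic, of bounded complexity and dimension at most $n-\rho_i$. Apply Theorem \ref{thm:guth} to the families $(S_\cX)_{\cX\in\Gamma_i}$.
\end{proof}

\begin{proof}[Proof of Part (II)]
Fix a set $J\subseteq[r]$ of size $t$ as in Notation \ref{not:t}. For $\cX\in\Gamma_i$, let $S_\cX=V_\cX$ if $k_i>0$. If $k_i=0$, let
\[
S_\cX=\{(a,y)\in\cX\times\R^r: y_j=q_j(a)\text{ for all }j\in J\},
\]
a union of boundedly many affine spaces of dimension $r-t$. In both cases $\dim S_\cX\le n+r-\rho_i'$. Theorem \ref{thm:guth} in $\R^{n+r}$ gives a non-zero $P\in\R[X,Y]$ of degree at most $D$ such that
\begin{equation}\label{eq:upstairs}
\text{each cell of $P$ meets $S_\cX$ for at most $C_i\,p\,|\Gamma_i|/D^{\rho_i'}$ members $\cX$ of $\Gamma_i$.}
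\end{equation}
If $t=r$, we are done with $P'=\wt P$: this function is non-zero, and $x\mapsto(x,\vec q(x))$ maps each cell of $\wt P$ into a cell of $P$ and each $\cX$ into $S_\cX$.

If $t<r$, then $P$ may vanish on the graph of $\vec q$, so we translate the graph. View $P$ as a polynomial in the variables $Y_j$, $j\notin J$. One of its coefficients is a non-zero polynomial $G$ in the remaining variables. By the choice of $J$, we have $\wt G(x_0)\ne0$ for some $x_0\in\cU$. Hence there is $v\in\R^r$, with $v_j=0$ for all $j\in J$, such that $P(x_0,\vec q(x_0)+v)\ne0$. In the finite expansion
\[
P(x,\vec q(x)+\eps v)=\sum_{\ell\ge0}\eps^\ell g_\ell(x),\qquad g_\ell\in\Pf_n(D,\vec q),
\]
the functions $g_\ell$ are therefore not all zero. Let $P':=g_\mu$ be the first non-zero one.

Let $\Omega$ be a cell of $P'$. For each $\cX\in\Gamma_i$ that meets $\Omega$, pick a point $a_\cX\in\cX\cap\Omega$. Joining small closed balls around these finitely many points by paths, we get a compact connected set $K\subseteq\Omega$ that is a neighbourhood of each of them. As $\eps\to0$, the function $\eps^{-\mu}P(x,\vec q(x)+\eps v)$ tends uniformly on $K$ to $P'$, which has no zero on $K$. So for small $\eps>0$, the connected set
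\[
K_\eps:=\{(x,\vec q(x)+\eps v):x\in K\}
\]
lies in a single cell of $P$. For small $\eps$ it also meets $S_\cX$ for each of the chosen $\cX$. If $k_i>0$, this is Corollary \ref{cor:envelope}(b). If $k_i=0$, take $x=a_\cX$ and recall that $v_j=0$ for $j\in J$. The required bound now follows from \eqref{eq:upstairs}.
\end{proof}

\begin{remark}[Noetherian chains]
The triangular shape of \eqref{eq:chain} was used only through Theorem \ref{thm:kh}. So for $k>0$, Theorem \ref{thm:main} also holds for \emph{Noetherian} chains, in which each $P_{i,j}$ may involve all of $q_1,\dots,q_r$. An example is $(\sin x_1,\cos x_1)$ on all of $\R^n$.
\end{remark}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}[Optimality of the exponents $n-k-r$ and $n+t$]\label{prop:sharp}
Let $D\ge1$ be an integer.
\begin{enumerate}[label=(\Roman*)]
\item Let $0<k<n$ and $k+r\le n$. There are arbitrarily large sets $\Gamma$ of $k$-dimensional semi-Pfaffian sets of format $(n-k,1,1,r)$ such that every non-zero polynomial of degree at most $D$ has a cell meeting at least $|\Gamma|/(D+1)^{n-k-r}$ of them.
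\item Let $\vec q$ be a Pfaffian chain of transcendence degree $t$. There are arbitrarily large finite sets $\Gamma\subseteq\cU$ such that every non-zero $P'\in\Pf_n(D,\vec q)$ has a cell containing at least $c\,|\Gamma|/D^{n+t}$ points of $\Gamma$. Here $c>0$ depends only on $\vec q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a finite-dimensional space of continuous functions on $\cU$, and suppose that no non-zero $f\in E$ vanishes on all of $A\subseteq\cU$. Choose points $a_1,\dots,a_{\dim E}\in A$ whose evaluation maps form a basis of the dual of $E$. Then $\max_i|f(a_i)|$ is a norm on $E$, and its unit sphere is equicontinuous at each $a_i$. So there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:balls}
\text{every non-zero $f\in E$ has a cell containing one of the balls $B(a_i,\delta)\subseteq\cU$.}
\end{equation}
Let $L$ be any positive integer.

For (I), take $\lambda_1,\dots,\lambda_r\in\R$ linearly independent over $\Q$, so that $x_1,e^{\lambda_1x_1},\dots,e^{\lambda_rx_1}$ are algebraically independent. For $h\in\{0,\dots,D\}^{n-k-r}$ put
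\[
\cX_h:=\{x\in\R^n: x_{k+j}=e^{\lambda_jx_1}\text{ for }j\in[r],\ (x_{k+r+1},\dots,x_n)=h\}.
\]
A polynomial that vanishes on $\cX_h$ vanishes on $\R^{k+r}\times\{h\}$. So a polynomial of degree at most $D$ that vanishes on $A=\bigcup_h\cX_h$ is zero, and \eqref{eq:balls} applies to the space $E$ of polynomials of degree at most $D$. Let $\Gamma$ consist of $L$ translates of each $\cX_h$ in the $x_n$-direction, by distinct amounts in $(0,\delta)$. Each ball $B(a_i,\delta)$ meets at least $L=|\Gamma|/(D+1)^{n-k-r}$ members of $\Gamma$.

For (II), take $E=\Pf_n(D,\vec q)$ and $A=\cU$. Since $\cU$ is connected and $\vec q$ is analytic, the algebra $\R[x,\vec q\,]$ is an integral domain, of transcendence degree $n+t$ over $\R$. Its Hilbert function therefore satisfies $\dim E\le D^{n+t}/c$ for some $c=c(\vec q)>0$. Form $\Gamma$ by choosing $L$ points in each ball $B(a_i,\delta)$, all distinct. By \eqref{eq:balls}, some cell contains at least $L=|\Gamma|/\dim E$ of them.
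\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:guth}}\label{app}

This appendix involves no Pfaffian functions. It only confirms that the argument of \cite{Gut15,BBZ17} gives the classical theorem in the form we quoted, with semi-algebraic sets and repetitions. The argument has two inputs.

\begin{theorem}[{\cite{BB12}, \cite[Theorem A.2]{ST12}}]\label{thm:bb}
Let $W\subseteq\R^N$ be a real algebraic set of dimension at most $k$, defined by at most $b$ equations of degree at most $b$. Then $W$ meets at most $C(N,b)D^k$ cells of any polynomial of degree at most $D$, where $D\ge1$.
\end{theorem}

\begin{theorem}[{\cite[\S2.7]{BBZ17}; \cite[Theorem 1.2]{Gut15} for $p=1$}]\label{thm:bu}
Let the group $\{\pm1\}^s$ act on the product of spheres $\cY=\prod_{\ell=1}^s\mathbb{S}^{p2^{\ell-1}}$ by changing the signs of the factors. For $i\in[p]$ and $\sigma\in\{\pm1\}^s$, let $\Phi_{i,\sigma}\colon\cY\to\R$ be continuous functions with $\Phi_{i,\sigma}(\tau y)=\Phi_{i,\sigma\tau}(y)$ for all $\tau$ and $y$. Then there is $y\in\cY$ such that, for each $i$, the value $\Phi_{i,\sigma}(y)$ does not depend on $\sigma$.
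\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:guth}]
First, Theorem \ref{thm:bb} extends to a semi-algebraic set $S$ of dimension at most $k$ and complexity at most $b$. Indeed, the projection of $S$ to any $k+1$ coordinates has empty interior. So it lies in the zero set of the product of the non-zero polynomials that define it, and Theorem \ref{thm:ts} bounds the degree of this product. The common zero set of these products contains $S$. It has dimension at most $k$, because any $k+1$ coordinates are algebraically dependent on it.

Let $d_\ell=\lceil(N!\,p\,2^{\ell-1})^{1/N}\rceil$. The polynomials of degree at most $d_\ell$ form a space of dimension greater than $p2^{\ell-1}$. Identify $\mathbb{S}^{p2^{\ell-1}}$ with the unit sphere of a subspace. Let $s\ge0$ be maximal with $d_1+\dots+d_s\le D$. Summing a geometric series in $D<d_1+\dots+d_{s+1}$ gives
\begin{equation}\label{eq:s}
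2^{-s}\le C(N)\,p\,D^{-N}.
\end{equation}
If $s=0$, the polynomial $P=1$ will do. Otherwise, for $y=(P_1,\dots,P_s)\in\cY$, the product $P_1\cdots P_s$ is non-zero and has degree at most $D$. Each of its cells lies in exactly one of the sets
\[
O_\sigma(y)=\{z\in\R^N:\sigma_\ell P_\ell(z)>0\text{ for all }\ell\},\qquad\sigma\in\{\pm1\}^s.
\]
By the first paragraph, each $S\in\Sigma_i$ meets at most $c_iD^{k_i}$ of these sets, where $c_i=C(N,b_i)$.

For $T\ge1$ define
\[
\Phi^T_{i,\sigma}(y):=\sum_{S\in\Sigma_i}\ \sup_{z\in S,\ |z|\le T}\ \max\bigl\{0,\ \min\{1,\,T\sigma_1P_1(z),\dots,T\sigma_sP_s(z)\}\bigr\},
\]
with $\sup\emptyset=0$. Each summand lies in $[0,1]$, is continuous in $y$ and is non-decreasing in $T$. It is $0$ if $S$ misses $O_\sigma(y)$, and otherwise it is $1$ for all large $T$. In particular, $\sum_\sigma\Phi^T_{i,\sigma}\le c_iD^{k_i}|\Sigma_i|$. By Theorem \ref{thm:bu}, the compact set
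\[
A_T:=\{y\in\cY:\Phi^T_{i,\sigma}(y)\le2^{-s}c_iD^{k_i}|\Sigma_i|\text{ for all }i,\sigma\}
\]
is non-empty. These sets decrease as $T$ grows, so they have a common point $y=(P_1,\dots,P_s)$. Letting $T\to\infty$ shows that each $O_\sigma(y)$ meets at most $2^{-s}c_iD^{k_i}|\Sigma_i|$ members of $\Sigma_i$. By \eqref{eq:s}, the polynomial $P=P_1\cdots P_s$ is as required.
\end{proof}

\end{document}
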